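\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Extremal pairs and the quotient $\E_8/\E_7$]{An open cell for extremal pairs and the quotient $\E_8/\E_7$ over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bInv}{\mathbf{Inv}}
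\newcommand{\bG}{\mathbf{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\begin{abstract}
Let $L$ be the Tits--Kantor--Koecher (TKK) Lie algebra of a Brown algebra with an invertible skew element, over a commutative ring in which $6$ is a unit. Alsaody and Desmet proved that the extremal pairs of $L$ form a smooth affine scheme $\bY$, and that $\bY$ is the quotient of $\bAut(L)$ by a group of type $\E_7$. We give a short and elementary proof of their theorem in its full generality. We parametrize an open cell of $\bY$ directly over the base ring, and show that its translates cover $\bY$. Smoothness and homogeneity both follow, with no appeal to the structure theory of group schemes.
\end{abstract}

\maketitle

\section{Introduction}
Groups of type $\E_8$ are usually handled through their Lie algebras, and a convenient source of these is the TKK-construction of Allison \cite{All}. Applied to a Brown algebra $B$, it produces a $5$-graded Lie algebra $L$ whose outermost components have rank one. Generators of these components are extremal, meaning that they span inner ideals. It is then natural to study $\bG=\bAut(L)$ through its action on pairs of extremal elements.

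Alsaody and Desmet \cite{AD} carried this out over any commutative ring containing $\tfrac16$. Their main theorem \cite[Theorem 6.6]{AD} concerns the scheme $\bY$ of pairs $(x,y)$ of extremal elements with $[x,[x,y]]=-2x$. It says that $\bY$ is smooth and affine, and that it represents the fppf-quotient $\bG/\bInv(Q)$, where $Q$ is the Freudenthal triple system of $B$. They use the resulting torsor to exhibit TKK-algebras that are isomorphic but not graded isomorphic. Our purpose is to give a simpler proof of this main theorem.

The proof in \cite{AD}, which is the only one we know of, goes through the geometric fibres. It constructs an associative bilinear form on $L$, and relies on the smoothness of $\bG$, of the graded automorphism group and of $\bInv(Q)$. Over algebraically closed fields, it obtains transitivity from the theory of inner ideals and smoothness from the Jacobian criterion. It returns to the base ring by a representability theorem for quotients and the fibrewise isomorphism criterion.

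None of these steps is needed below. Let $e$ and $f$ be suitably normalized generators of $L_2$ and $L_{-2}$. We observe that, over any ring, an extremal element $y$ with lowest component $f$ is the image of $f$ under a unique exponential, which can be read off linearly from $[e,y]$. Applying this twice shows that the pairs
\[\exp(a)\exp(c)\,(\lambda e,\lambda^{-1}f),\qquad a\in L_{-1}\oplus L_{-2},\quad c\in L_1\oplus L_2,\quad \lambda\in\Gm,\]
form an open cell of $\bY$. Its translates cover $\bY$ because the orbit of $f$ spans $L$, and the theorem follows. Besides standard commutative algebra, we quote one result: over an algebraically closed field, $L$ is a Lie algebra of dimension $248$.

Several ingredients have precedents. The closest is \cite[Proposition 6.3]{AD}, which gives a chart for single extremal elements over an algebraically closed field. It builds on the normal forms for inner ideals over fields due to De Medts and Meulewaeter \cite[\S3]{DMM}. Our proof of Lemma \ref{Lnormal} adapts Kostant's argument \cite[\S3]{Kos} for the conjugacy of $\mathfrak{sl}_2$-triples with a common nilpositive element, and the cell is modelled on the big cell of a reductive group. The argument for Lemma \ref{Lspan} is taken from \cite[\S2]{DMM}, where it is traced to \cite{GGN}. Lemma \ref{Lsym} is known over fields \cite[\S2]{CSUW}. The extension in Proposition \ref{Pstab} is a case of \cite[Proposition 12.3]{AH}, and lifting identities to characteristic zero is a standard device, also used in \cite[\S3]{AD}. We include proofs of everything we use from these sources.

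Sections 2 and 3 set up Brown algebras and their TKK-algebras. Section 4 identifies $\bInv(Q)$ with the stabilizer of $(e,f)$. In Section 5 we show that $\bY$ is affine and prove the normal form for extremal elements. Section 6 constructs the cell, proves the theorem, and ends with a consequence over local rings.

\subsection*{Conventions and notation}
Rings are commutative, associative and unital. The base ring $R$ satisfies $6\in R^*$, and nothing is assumed about $5$. We put $\Lambda=\Z[\tfrac16]$. The letter $S$ stands for an $R$-ring, that is, a ring with a homomorphism from $R$, and $M_S=M\otimes_RS$ for an $R$-module $M$. If $M$ is finitely generated projective, we also write $M$ for the smooth affine scheme $S\mapsto M_S$. Quotients are taken as fppf-sheaves.

\section{Preliminaries on Brown algebras}
The \emph{split Brown algebra} $B^s_R=B^s_\Lambda\otimes_\Lambda R$ is a unital algebra with involution $u\mapsto u^*$, free of rank $56$ as a module. Its elements are $2\times2$ matrices with scalars on the diagonal and elements of the split Albert algebra off the diagonal; see \cite{Gar} or \cite[\S2]{AD} for the product. The involution exchanges the diagonal entries, so the skew elements are the multiples of $j_0=\diag(1,-1)$. Left multiplication by $j_0$ changes the sign of the second row.

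A \emph{Brown algebra} over $R$ is an algebra with involution $B$, projective of rank $56$, that becomes split over some faithfully flat $R$-ring. We call the latter a \emph{splitting ring}. We write $B^-$ for the module of skew elements and set
\[\psi(u,v)=uv^*-vu^*\in B^-,\qquad V_{u,v}w=(uv^*)w+(wv^*)u-(wu^*)v.\]

Fix $j\in B^-$ with $j^2=\mu\in R^*$. Over a splitting ring, $j=\lambda j_0$ for a unit $\lambda$. By faithful flatness, $B^-$ is therefore free with basis $j$, and $j(ju)=\mu u$ for all $u\in B$.

\begin{Rk}
In \cite{AD} the element $j$ is taken to be conjugate invertible, meaning that $V_{j,v}=\Id_B$ for some $v$. This forces the scalar $\lambda$ above to be a unit, so every such $j$ satisfies our hypothesis.
\end{Rk}

The Freudenthal triple system $Q=Q(B,j)$ is the module $B$ with the maps
\begin{align*}
b(u,v)&=\psi(u,v)j\in R,\\
t(u,v,w)&=2V_{u,jv}w-b(v,w)u-b(v,u)w-b(u,w)v.
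\end{align*}
The group $\bInv(Q)(S)$ consists of the linear bijections of $B_S$ that preserve $b$ and $t$. Put $W_{u,v}=\mu^{-1}V_{u,jv}$. By the formula for $t$, a linear bijection $\phi$ lies in $\bInv(Q)(S)$ if and only if
\begin{equation}\label{Einv}
b(\phi u,\phi v)=b(u,v)\quad\text{and}\quad \phi W_{u,v}\phi^{-1}=W_{\phi u,\phi v}\qquad\text{for all }u,v\in B_S.
\end{equation}

\section{The TKK-algebra}
\subsection{Construction and base change}
The module $L=L(B)=\bigoplus_{i=-2}^2L_i$ is defined as follows. The component $L_0\subseteq\End(B)$ is spanned by the operators $V_{u,v}$. The components $L_{\pm1}=\{u_\pm\mid u\in B\}$ are copies of $B$, and $L_{\pm2}=\{s^\pm\mid s\in B^-\}$ are copies of $B^-$. The bracket is antisymmetric and graded, with
\begin{align*}
[u_+,v_-]&=V_{u,v}, & [u_\pm,v_\pm]&=\psi(u,v)^\pm,\\
[s_1^+,s_2^-]&=V_{s_1s_2,1}, & [s^\pm,u_\mp]&=(su)_\pm,\\
[V_{u,v},w_+]&=(V_{u,v}w)_+, & [V_{u,v},w_-]&=-(V_{v,u}w)_-,\\
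[V_{u,v},s^+]&=-\psi(u,sv)^+, & [V_{u,v},s^-]&=\psi(v,su)^-,
\end{align*}
and $[V_{u,v},V_{w,w'}]=V_{V_{u,v}w,w'}-V_{w,V_{v,u}w'}$. We write $z_i$ for the component of $z\in L$ in $L_i$.

The following classical fact is the result we quote. It is due to Allison \cite{All}; see \cite{AEK} for its validity in every characteristic other than $2$ and $3$.

\begin{Prp}\label{Pfield}
Let $k$ be an algebraically closed field with $6\in k^*$. Then these formulas make $L(B^s_k)$ a simple Lie algebra of type $\E_8$. In particular, its degree zero component has dimension $248-2\cdot57=134$.
\end{Prp}

\begin{Lma}\label{Lbase}
For every Brown algebra $B$, the module $L(B)$ is finitely generated projective, the natural map $L(B)_S\to L(B_S)$ is bijective for all $S$, and the formulas above make $L(B)$ a graded Lie algebra.
\end{Lma}

\begin{proof}
Let $C(B)$ be the cokernel of the map $B\otimes B\to\End(B)$, $u\otimes v\mapsto V_{u,v}$. Its formation commutes with base change. By Proposition \ref{Pfield}, all fibres of the finitely generated $\Lambda$-module $C(B^s_\Lambda)$, including the generic one, have dimension $56^2-134$. This module is therefore free. By base change and faithfully flat descent, $C(B)$ is projective for every $B$, so
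\[0\to L_0\to\End(B)\to C(B)\to0\]
splits. This proves the first two claims in degree $0$. In the other degrees they hold because $B^-$ is a direct summand of $B$, cut out by the idempotent $u\mapsto\frac12(u-u^*)$.

The formulas show that $L(B^s_\Lambda)$ is closed under the bracket of $L(B^s_{\overline\Q})$, so it is a Lie algebra. Base change gives the split case over any ring. In general, $L(B)$ is likewise closed under the bracket of $L(B_S)$ for a splitting ring $S$.
\end{proof}

From now on we set $\bG=\bAut(L)$ and
\[e=j^+,\qquad f=\mu^{-1}j^-,\qquad h=[e,f]=V_{1,1}=\Id_B.\]
(The pair $(e,f)$ is written $(1_+,\mu^{-1}1_-)$ in \cite{AD}.) The map $\ad_h$ is multiplication by $i$ on $L_i$. Since $1,2,3,4$ are units, $L_i$ is the whole $i$-eigenspace of $\ad_h$ for $|i|\leq2$. Hence every automorphism fixing $h$ is graded. Define linear forms $\xi,\eta$ on $L$ by $z_2=\xi(z)e$ and $z_{-2}=\eta(z)f$. The grading gives
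\begin{equation}\label{Eef}
[e,[e,z]]=-2\eta(z)e,\qquad [f,[f,z]]=-2\xi(z)f.
\end{equation}

\subsection{Exponentials}
Let $N^\pm=L_{\pm1}\oplus L_{\pm2}$. For $a\in N^\pm_S$ we have $\ad_a^5=0$, and we put $\exp(a)=\sum_{n=0}^4\frac1{n!}\ad_a^n$.

\begin{Lma}\label{Lexp}
For $a\in N^\pm_S$, the map $\exp(a)$ lies in $\bG(S)$ and has inverse $\exp(-a)$.
\end{Lma}

\begin{proof}
By faithful flatness we may assume that $B_S$ is split. Then $a$ is a specialization of the generic element of $N^\pm$, defined over a polynomial ring $P$ over $\Lambda$, and it suffices to treat this element. Now $L(B^s_P)$ embeds in $L(B^s_P)\otimes\Q$, where $\exp(a)$ is the exponential of a nilpotent derivation.
\end{proof}

\begin{Lma}\label{Lspan}
The orbit $\bG(R)f$ spans $L$ as an $R$-module.
\end{Lma}

\begin{proof}
The span $M$ of the orbit is stable under $\bG(R)$. For $a\in N^\pm$ we have
\[12\,\ad_a=8\big(\exp(a)-\exp(-a)\big)-\big(\exp(2a)-\exp(-2a)\big),\]
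so $[N^\pm,M]\subseteq M$. Thus $M$ contains first $h=[e,f]$, then $N^\pm=[N^\pm,h]$, and finally $L_0=[L_1,L_{-1}]$.
\end{proof}

\section{The invariance group}
Both ingredients of \eqref{Einv} can be expressed through $e$, $f$ and the bracket:
\begin{equation}\label{Ebrackets}
[u_+,v_+]=\mu^{-1}b(u,v)e,\qquad [u_+,[f,v_+]]=W_{u,v}.
\end{equation}
The map $\ad_f:L_1\to L_{-1}$, $u_+\mapsto\mu^{-1}(ju)_-$, is bijective, so the $W_{u,v}$ span $L_0$. Since $b(j,1)=2\mu$, we also have $e\in[L_1,L_1]$. Hence $f$ and $L_1$ generate $L$.

Apply $\ad_f^2$ to the first identity in \eqref{Ebrackets}. As $\ad_f^2L_1=0$, the left-hand side becomes $2[[f,u_+],[f,v_+]]=2[f,W_{u,v}]$. By \eqref{Eef} we get
\begin{equation}\label{EfW}
[f,W_{u,v}]=-\mu^{-1}b(u,v)f.
\end{equation}

\begin{Prp}\label{Pstab}
Every $\phi\in\bInv(Q)(S)$, regarded as a map on $(L_1)_S$, extends uniquely to a graded automorphism of $L_S$. This identifies $\bInv(Q)$ with the stabilizer of $(e,f)$ in $\bG$.
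\end{Prp}

This is the embedding of $\bInv(Q)$ in $\bG$ used in \cite{AD}, which is also inverse to restriction to degree one.

\begin{proof}
By Lemma \ref{Lbase} we may take $S=R$. Given $\phi$, define a linear bijection $g$ of $L$ by
\[ge=e,\quad gf=f,\quad gu_+=(\phi u)_+,\quad g[f,u_+]=[f,(\phi u)_+],\quad gT=\phi T\phi^{-1}\]
for $u\in B$ and $T\in L_0$. By \eqref{Einv} we have $gW_{u,v}=W_{\phi u,\phi v}$, so $g$ does map $L_0$ onto itself. The elements $x$ with $g\,\ad_x=\ad_{gx}\,g$ form a subalgebra. To see that $g$ is an automorphism, it is thus enough to check $g[x,z]=[gx,gz]$ for $x\in L_1$ and for $x=f$, with $z$ homogeneous.

Let $x\in L_1$. For $z$ of degree $\pm1$ the identity follows from \eqref{Einv} and \eqref{Ebrackets}. In degrees $0$ and $-2$ it holds by the definition of $g$, and in degree $2$ both sides vanish. Now let $x=f$. In negative degrees both sides vanish, and degree $1$ has just been treated. Degree $0$ follows from \eqref{EfW}, and degree $2$ from $gh=h$.

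Any graded automorphism extending $\phi$ fixes $e$, by \eqref{Ebrackets}. It acts on $L_0$ by conjugation with $\phi$, so it fixes $h=[e,f]$, and hence also $f$. It equals $g$ because $f$ and $L_1$ generate $L$.

Conversely, an automorphism fixing $e$ and $f$ fixes $h$, and so is graded. If $\phi$ is its restriction to $L_1$, then it acts on $L_0$ by conjugation with $\phi$. Applying it to \eqref{Ebrackets} gives \eqref{Einv}.
\end{proof}

\section{Extremal elements}
We use the definitions of \cite[\S5]{AD}.

\begin{Def}
An element $x\in L_S$ is \emph{unimodular} if some linear form takes the value $1$ on it. It is \emph{extremal} if it is unimodular and $[x,[x,L_S]]\subseteq Sx$. In that case there is a unique linear form $r_x$ with $[x,[x,z]]=r_x(z)x$ for all $z\in L_S$. We set
\[\bY(S)=\{(x,y)\in L_S\times L_S\mid x\text{ and }y\text{ are extremal and }r_x(y)=-2\}.\]
\end{Def}

By \eqref{Eef}, the elements $e$ and $f$ are extremal and $(e,f)\in\bY(R)$. The set $\bY(S)$ is stable under $\bG(S)$, and under $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ for $\lambda\in S^*$.

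\subsection{The scheme of extremal pairs}

\begin{Lma}\label{Lsym}
If $x,y\in L_S$ are extremal and $r_x(y)\in S^*$, then $r_y(x)=r_x(y)$.
\end{Lma}

\begin{proof}
The Jacobi identity gives $[y,[x,[x,y]]]=[x,[y,[x,y]]]$, which says that $r_x(y)[x,y]=r_y(x)[x,y]$. Apply $\ad_x$, and cancel the unimodular element $r_x(y)x$.
\end{proof}

\begin{Prp}\label{Paffine}
The assignment $S\mapsto\bY(S)$ is represented by an affine $R$-scheme.
\end{Prp}

\begin{proof}
Let $L^\vee$ be the dual of $L$. Consider the closed subscheme of $L\times L\times L^\vee\times L^\vee$ formed by the $(x,y,\alpha,\beta)$ with
\[\ad_x^2=\alpha(\cdot)x,\qquad \ad_y^2=\beta(\cdot)y,\qquad \alpha(y)=\beta(x)=-2.\]
The last condition makes $x$ and $y$ unimodular. Hence $(x,y)\in\bY(S)$, $\alpha=r_x$ and $\beta=r_y$. Conversely, if $(x,y)\in\bY(S)$, then $(x,y,r_x,r_y)$ satisfies the equations by Lemma \ref{Lsym}.
\end{proof}

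\subsection{A normal form}
The next lemma is the heart of the proof.

\begin{Lma}\label{Lnormal}
The map $c\mapsto\exp(c)f$ is a bijection from $N^+_S$ onto the set of extremal $y\in L_S$ with $y_{-2}=f$. Likewise, $a\mapsto\exp(a)e$ is a bijection from $N^-_S$ onto the set of extremal $x\in L_S$ with $x_2=e$.
\end{Lma}

\begin{proof}
The second statement is the first with the grading reversed and $e,f$ interchanged. For $c=c_1+c_2\in N^+_S$, the element $\exp(c)f$ is extremal with lowest component $f$. Since $\exp(c)$ fixes $e$ and $[c,[c,h]]=-[c_1,c_1]=0$, we have
\[[e,\exp(c)f]=\exp(c)h=h-c_1-2c_2.\]
This proves injectivity.

Now let $y$ be extremal with $y_{-2}=f$. Then $[e,y]\in h+N^+_S$, so the formula above provides $c\in N^+_S$ with $[e,y]=\exp(c)h$. The element $z=\exp(-c)y$ is extremal, with $z_{-2}=f$ and $[e,z]=h$. Therefore
\[\textstyle\sum_i iz_i=[h,z]=[z,[z,e]]=r_z(e)z.\]
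In degree $-2$ this gives $r_z(e)=-2$. Hence $(i+2)z_i=0$ for $-1\leq i\leq2$, and $i+2$ is a unit in this range. Thus $z=f$ and $y=\exp(c)f$.
\end{proof}

\section{The action on extremal pairs}
Let $\bU\subseteq\bY$ be the open subscheme of pairs $(x,y)$ for which $\xi(x)$ is invertible.

\begin{Prp}\label{Pcell}
The morphism
\[\omega:N^-\times N^+\times\Gm\to\bU,\qquad (a,c,\lambda)\mapsto\exp(a)\exp(c)\,(\lambda e,\lambda^{-1}f),\]
is an isomorphism.
\end{Prp}

\begin{proof}
The first entry of $\omega(a,c,\lambda)$ is $\lambda\exp(a)e$, on which $\xi$ takes the value $\lambda$. So $\omega$ maps into $\bU$, and a preimage of $(x,y)\in\bU(S)$ must have $\lambda=\xi(x)$. By Lemma \ref{Lnormal} there is a unique $a\in N^-_S$ with $x=\lambda\exp(a)e$. Put $y'=\lambda\exp(-a)y$. Then $(e,y')\in\bY(S)$, so $y'_{-2}=f$ by \eqref{Eef}. By Lemma \ref{Lnormal} again, $y'=\exp(c)f$ for a unique $c\in N^+_S$. Thus $\omega$ is bijective on $S$-points for every $S$.
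\end{proof}

\begin{Lma}\label{Lcover}
The open subschemes $g\bU$, for $g\in\bG(R)$, cover $\bY$.
\end{Lma}

\begin{proof}
Let $(x,y)\in\bY(K)$, where $K$ is a field. The form $r_x$ is non-zero, since $r_x(y)=-2$. By Lemma \ref{Lspan} there is $g\in\bG(R)$ with $r_x(gf)\neq0$. Then $r_{gf}(x)\neq0$ by Lemma \ref{Lsym}, that is, $[f,[f,g^{-1}x]]\neq0$. By \eqref{Eef} this means that $g^{-1}(x,y)\in\bU(K)$.
\end{proof}

We can now prove the theorem of Alsaody and Desmet.

\begin{Thm}\label{Tmain}
Let $R$ be a ring with $6\in R^*$, let $B$ be a Brown algebra over $R$, and let $j\in B^-$ satisfy $j^2\in R^*$. Put $L=L(B)$, $\bG=\bAut(L)$ and $Q=Q(B,j)$. Then $\bY$ is a smooth affine $R$-scheme of relative dimension $115$, and the morphism
\[\Pi:\bG\to\bY,\qquad g\mapsto(ge,gf),\]
induces an isomorphism $\bG/\bInv(Q)\overset{\sim}{\longrightarrow}\bY$. In particular, this fppf-quotient is representable, smooth and affine. Moreover, $\Pi$ has sections locally in the \'etale topology.
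\end{Thm}

\begin{proof}
The scheme $\bY$ is affine by Proposition \ref{Paffine}. By Proposition \ref{Pcell} and Lemma \ref{Lcover}, it is covered by open copies of $N^-\times N^+\times\Gm$. It is therefore smooth of relative dimension $57+57+1$.

By Proposition \ref{Pstab}, the map $\bG(S)/\bInv(Q)(S)\to\bY(S)$ induced by $\Pi$ is well defined and injective for all $S$. Since $\bY$ is a sheaf, it remains to lift any $p\in\bY(S)$ to $\bG$ over an \'etale cover of $\Spec(S)$. After passing to a Zariski cover, we have $p=g\,\omega(a,c,\lambda)$ with $g\in\bG(R)$. Over the finite \'etale cover $S[\nu]/(\nu^2-\lambda)$, let $\chi$ be the automorphism acting on $L_i$ by $\nu^i$. It sends $(e,f)$ to $(\lambda e,\lambda^{-1}f)$, and so
\[p=\Pi\big(g\exp(a)\exp(c)\chi\big).\qedhere\]
\end{proof}

The cell also shows that a statement proved over fields in \cite[Proposition 7.6]{AD} remains true over local rings.

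\begin{Cor}
Let $R$ be local, and let $B$ and $B'$ be Brown algebras over $R$, each having a skew element with invertible square. If $L(B)$ and $L(B')$ are isomorphic, then they are graded isomorphic.
\end{Cor}

\begin{proof}
Let $e',f',h'\in L(B')$ be the analogues of $e,f,h$. An isomorphism $\theta:L(B')\to L(B)$ sends $(e',f')$ to a point of $\bY(R)$. As $R$ is local, this point lies in a single translate of $\bU$. By Proposition \ref{Pcell}, we may compose $\theta$ with an element of $\bG(R)$ so that the point becomes $(\lambda e,\lambda^{-1}f)$. Then $\theta h'=h$, and $\theta$ is graded.
\end{proof}

\end{document}
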